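# The quantum query complexity of unateness testing at small distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quantum algorithm needs $\widetilde\Omega(\min\{\sqrt{n/\epsilon},\,(n/\epsilon^2)^{1/3}\})$ queries to decide whether $f\colon\{0,1\}^n\to\{0,1\}$ is unate or $\epsilon$-far from unate, for every $\epsilon$ between $2^{-\sqrt n/3}$ and a small constant. When $\epsilon\le 1/n$ this matches a simple tester based on amplitude amplification, so the query complexity there is $\widetilde\Theta(\sqrt{n/\epsilon})$. Belovs and Blais [BB15] test monotonicity with $\widetilde O(n^{1/4}/\sqrt\epsilon)$ quantum queries. Our bound therefore also shows that, over the whole range of $\epsilon$, unateness is polynomially harder than monotonicity for quantum testers.

## 1 Introduction

This paper asks how much quantum queries help in testing the order structure of a Boolean function. A function $f\colon\{0,1\}^n\to\{0,1\}$ is *monotone* if it is non-decreasing in every variable. It is *unate* if, in each variable separately, it is either non-decreasing or non-increasing. It is *$\epsilon$-far* from unate if it differs from every unate function on at least $\epsilon 2^n$ inputs. A *quantum $\epsilon$-tester for unateness* has access to the unitary $|x,c\rangle\mapsto|x,c\oplus f(x)\rangle$. It must accept unate functions, and reject functions that are $\epsilon$-far from unate, each with probability at least $2/3$.

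Monotonicity testing and unateness testing were introduced together by Goldreich et al. [GGLRS00], and their classical complexity for constant $\epsilon$ is now essentially known. For monotonicity, the $\widetilde O(\sqrt n/\epsilon^2)$-query tester of Khot, Minzer and Safra [KMS15] is nearly matched by the lower bound of [CCCPS25]. For unateness, the original bound of $O(n^{3/2}/\epsilon)$ was reduced to $O(n\log n/\epsilon)$ by Khot and Shinkar [KS16] and to $O(n/\epsilon)$ by Baleshzar et al. [BCPRS17]. Chen, Waingarten and Xie proved an $\widetilde\Omega(n^{2/3})$ lower bound [CWX17a], which separated the two problems, and gave an $\widetilde O(n^{3/4}/\epsilon^2)$-query tester [CWX17b]. Chen and Waingarten [CW19] then reached $\widetilde O(n^{2/3}/\epsilon^2)$.

Much less is known in the quantum setting. Amplitude amplification turns the classical $O(n/\epsilon)$-query testers for both properties into quantum testers with $\widetilde O(\sqrt{n/\epsilon})$ queries. For monotonicity this is far from optimal: Belovs and Blais [BB15] gave a tester with $O(n^{1/4}\log n/\sqrt\epsilon)$ queries, a polynomial saving for every $\epsilon$. It is natural to ask whether unateness admits such a saving too. We know of no published quantum query lower bound for unateness that grows with $n$. Tight bounds are known for quantum junta testing [ABRW16, BKT18, BGY26], and for monotonicity in the weaker model where the tester only receives copies of the state $\sum_x|x,f(x)\rangle$ [CNS24, Nai26]. Caro, Naik and Slote [CNS24] also point out that the dependence on $\epsilon$ in quantum property testing is poorly understood.

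### 1.1 Our results

Our main theorem is the following lower bound, which holds for adaptive testers with two-sided error.

**Theorem 1.** *Let $n$ be sufficiently large and let $2^{-\sqrt n/3}\le\epsilon\le 2^{-11}$. Every quantum $\epsilon$-tester for unateness of $n$-variable Boolean functions makes*
$$\Omega\left(\min\left\{\sqrt{\frac{n}{\epsilon\log n}},\ \Big(\frac{n}{\epsilon^2}\Big)^{1/3}\right\}\right)$$
*queries.*

For $\epsilon\le1/n$ the minimum is the first term. It is matched by the routine upper bound mentioned above, which we prove in Appendix A.

**Proposition 2.** *For every $\epsilon>0$ there is a quantum $\epsilon$-tester for unateness with one-sided error that makes $O(\sqrt{n/\epsilon}\,\log^{3/2}n)$ queries.*

These results have two consequences.

- For $2^{-\sqrt n/3}\le\epsilon\le1/n$, the quantum query complexity of unateness testing is $\sqrt{n/\epsilon}$ up to factors polylogarithmic in $n$. In particular, unateness has no analogue of the Belovs–Blais tester: no constant $c>0$ allows $O(n^{1/2-c}/\sqrt\epsilon)$ queries for all $\epsilon$.
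- For every $\epsilon$ in the range of Theorem 1, unateness needs $\Omega(n^{1/3}/\sqrt\epsilon)$ queries. This is polynomially more than monotonicity needs, so the classical separation of [CWX17a] persists for quantum testers.

We do not determine the complexity when $\epsilon$ is much larger than $1/n$. For constant $\epsilon$ it remains between $\Omega(n^{1/3})$ and $\widetilde O(\sqrt n)$.

### 1.2 High-level overview of our approach

Our hard functions have the shape of those in [BB16, CWX17a]. Half of the variables form an address, which selects one entry of a large table through a Talagrand DNF [Tal96]. An entry is either blank or a *label* $(i,+)$ or $(i,-)$, and the function then outputs $0$, $x_i$ or $1-x_i$ respectively. The function is unate as long as no direction $i$ occurs in the table with both signs. The new parts are the distribution of the table and its analysis. The proof has two steps:

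1. a reduction from a problem about tables, which we call Opposite-Labels ($\mathsf{OL}$), to unateness testing;
2. a quantum query lower bound for $\mathsf{OL}$.

In a no-table, $\Theta(n)$ directions occur with both signs, and each of these *rare* labels fills a fraction $b=\Theta(\epsilon/n)$ of the table. An algorithm can fix one direction and search for both of its labels with $O(1/\sqrt b)$ queries. We want to show that it cannot do much better.

If all other entries were blank, it could. Collision finding [BHT98] among the non-blank entries takes only $O(n^{1/3}/\sqrt\epsilon)$ queries, so this is the most that one can expect from a plain reduction from the collision problem [AS04]. We therefore add *decoys*, which are frequent labels that occur with one sign only. Hiding rare values behind frequent ones is a familiar idea in classical distribution testing [BFRSW00, Val11]. Repeated values are also the main difficulty in claw finding with a small range [ABI21].

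Decoys of a single frequency are not enough, since an algorithm can identify the decoys within a small set of directions and then look for collisions among the rest of that set. We spread the decoy frequencies over all scales, with density proportional to $1/\gamma$ at frequency $\gamma$.

To exploit this, we differentiate the algorithm's state with respect to the frequency $\beta_\ell$ of each label $\ell$. After $t$ queries, the squared derivatives, weighted by $\beta_\ell$, sum to $O(t^2)$ regardless of the number of labels. Our choice of density cancels the weight $\beta_\ell$. We can then integrate from the top frequency down to $b$, and conclude that a typical rare label has very little effect on the state. A second-order version of the hybrid argument [BBBV97] shows that two opposite rare labels cannot be detected together unless one of them already has a noticeable effect alone. Our use of the biased Fourier expansion of the state is related to the recording method of Zhandry [Zha19] and its extension to product distributions [HM21], although we need no results from these works.

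### 1.3 Organization and Notation

Section 2 constructs the distributions $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$. Section 3 defines $\mathsf{OL}$ and states our bound for it. Section 4 derives Theorem 1 from this bound, and Section 5 proves the bound.

We use some standard facts about product spaces [O'D14, Chapter 8]. They extend coordinate by coordinate to functions $h$ from $\{0,1\}^M$ to a finite-dimensional Hilbert space. Let $\mathbb E_\gamma$ denote expectation over independent bits that equal $1$ with probability $\gamma$. Let $D_uh(y)=h(y^{u\to1})-h(y^{u\to0})$, let $D_S=\prod_{u\in S}D_u$, and let $\nabla=\sum_uD_u$. Parseval's identity and the Margulis–Russo formula state that
$$\mathbb E_\gamma\|h\|^2=\sum_{S\subseteq[M]}\big(\gamma(1-\gamma)\big)^{|S|}\,\big\|\mathbb E_\gamma D_Sh\big\|^2,\qquad \frac{d}{d\gamma}\,\mathbb E_\gamma h=\mathbb E_\gamma\nabla h.\tag{1}$$
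The terms with $S\ne\emptyset$ sum to the variance $\operatorname{Var}_\gamma h=\mathbb E_\gamma\|h-\mathbb E_\gamma h\|^2$. The Poincaré inequality gives $\operatorname{Var}_\gamma h\le\gamma\sum_u\mathbb E_\gamma\|D_uh\|^2$. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

## 2 The $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$ distributions

Fix $n$ and $\epsilon$ as in Theorem 1, and set
$$N=\lfloor n/2\rfloor,\qquad m=\lfloor\sqrt n/2\rfloor,\qquad M=2^{m-2},$$
$$b=\frac{512\,\epsilon}{N},\qquad B=\min\Big\{Nb,\frac1{2N}\Big\},\qquad L=\ln\frac{BN}{b}.$$
Since $\epsilon\le2^{-11}$, we have $2b\le B\le 1/(2N)$ and $1\le L\le2\ln N$. We write an input as $(a,x)$, with an address $a\in\{0,1\}^{n-N}$ and data $x\in\{0,1\}^N$.

Given monotone conjunctions $\tau_1,\dots,\tau_M$ of address variables, the *cell* $C_u$ is the set of addresses that satisfy $\tau_u$ and no other $\tau_v$. Let $p_u$ be the fraction of addresses that lie in $C_u$.

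**Claim 3.** *The conjunctions can be chosen so that $p_u\le2^{-m}$ for all $u$ and $\sum_up_u\ge1/8$.*

*Proof.* Take $m$ disjoint blocks of $2m$ address variables, which is possible since $2m^2\le n/2$. Form each $\tau_u$ independently by picking a uniformly random variable from each block. Then $p_u\le 2^{-m}$ always. For $u\ne v$, the expected fraction of addresses that satisfy both $\tau_u$ and $\tau_v$ is $4^{-m}(1+\frac1{2m})^m\le2\cdot4^{-m}$. Hence $\mathbb E\,p_u\ge2^{-m}-2M4^{-m}=2^{-m-1}$, and $\mathbb E\sum_up_u\ge1/8$. ∎

We fix such conjunctions once and for all. Let $\Lambda=[N]\times\{+,-\}$ be the set of labels. The distributions $\nu_{\rm yes}$ and $\nu_{\rm no}$ on pairs of *rates* each pick one of the following six cases uniformly at random. In cases 1 and 2, $\gamma$ is drawn from $[b/N,B]$ with density $1/(L\gamma)$.

| case | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
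| $\nu_{\rm yes}$ | $(\gamma,0)$ | $(0,\gamma)$ | $(B,0)$ | $(0,B)$ | $(b,0)$ | $(0,b)$ |
| $\nu_{\rm no}$ | $(\gamma,0)$ | $(0,\gamma)$ | $(B,0)$ | $(0,B)$ | $(b,b)$ | $(0,0)$ |

A function $f\sim\mathcal D_{\rm yes}$ is generated in four steps.

1. For each direction $i\in[N]$, independently draw $(\beta_{(i,+)},\beta_{(i,-)})\sim\nu_{\rm yes}$.
2. Draw a matrix $z\in\{0,1\}^{[M]\times\Lambda}$ with independent bits, where $z_{u,\ell}=1$ with probability $\beta_\ell$.
3. Form the *table* $w=w(z)\in(\Lambda\cup\{\bot\})^M$. If row $u$ of $z$ contains exactly one $1$, in column $\ell$, then $w_u=\ell$. Otherwise $w_u=\bot$.
4. Output $f=f_w$, defined as follows. If $a$ satisfies no conjunction then $f(a,x)=0$, and if it satisfies at least two then $f(a,x)=1$. If $a\in C_u$ then
$$f(a,x)=\begin{cases}x_i&\text{if }w_u=(i,+),\\ 1-x_i&\text{if }w_u=(i,-),\\ 0&\text{if }w_u=\bot.\end{cases}$$

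The distribution $\mathcal D_{\rm no}$ uses $\nu_{\rm no}$ in step 1 and is otherwise the same. The two rates of a direction sum to at most $B$, so we always have
$$\sum_{\ell\in\Lambda}\beta_\ell\le NB\le\frac12.\tag{2}$$

### 2.1 All functions drawn from $\mathcal D_{\rm yes}$ are unate

**Lemma 4.** *Every $f$ in the support of $\mathcal D_{\rm yes}$ is unate.*

*Proof.* Let $a\le a'$ be addresses. Every conjunction satisfied by $a$ is satisfied by $a'$. So either $a$ satisfies none, or $a'$ satisfies at least two, or both lie in the same cell. In each case $f(a,x)\le f(a',x)$. Next consider a data variable $x_i$. One of its two labels has rate $0$ and does not occur in the table, so $f$ is non-decreasing or non-increasing in $x_i$. ∎

### 2.2 Most functions drawn from $\mathcal D_{\rm no}$ are $\epsilon$-far from unate

**Lemma 5.** *With probability $1-o(1)$, $f\sim\mathcal D_{\rm no}$ is $\epsilon$-far from unate.*

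*Proof.* Let $\mu_\ell=\sum_{u:\,w_u=\ell}p_u$, and let $g$ be any unate function. Suppose that $g$ is non-decreasing in $x_i$ and that $w_u=(i,-)$. The edges in direction $x_i$ form a perfect matching of $C_u\times\{0,1\}^N$, and $f$ decreases along each of them. So $g$ differs from $f$ on at least half of this set. The same holds with the signs exchanged. Since the cells are disjoint, the distance from $f$ to $g$ is at least
$$\frac12\sum_{i\in[N]}\min\{\mu_{(i,+)},\mu_{(i,-)}\}.\tag{3}$$

With probability $1-o(1)$, at least $N/8$ directions have rates $(b,b)$. Fix such rates, and let $\ell$ be a label of rate $b$. The events $w_u=\ell$ are independent over $u$, and by (2) each has probability between $b/2$ and $b$. By Claim 3, $\mu_\ell$ has mean at least $b/16$ and variance at most $2^{-m}b$. Chebyshev's inequality gives $\Pr[\mu_\ell<b/32]\le1024\cdot2^{-m}/b$.

Summed over at most $2N$ labels, this probability is at most $4N^22^{-m}/\epsilon\le 2n^22^{-\sqrt n/6}=o(1)$. Outside this event, (3) is at least $\frac12\cdot\frac N8\cdot\frac b{32}=\epsilon$. ∎

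## 3 The Opposite-Labels (OL) Problem

Let $\mathcal W_{\rm yes}$ and $\mathcal W_{\rm no}$ be the distributions of the table $w$ produced by steps 1–3 with $\nu_{\rm yes}$ and $\nu_{\rm no}$. In the problem $\mathsf{OL}$, a quantum algorithm must decide which of the two a hidden table was drawn from.

We encode the elements of $\Lambda\cup\{\bot\}$ as bit strings. The algorithm has an index register, an answer register and a workspace, and one query applies
$$|u,c,\omega\rangle\mapsto|u,c\oplus w_u,\omega\rangle .$$
Between queries it may apply any unitaries that do not depend on $w$. Its *advantage* is the absolute difference between its acceptance probabilities on $w\sim\mathcal W_{\rm yes}$ and on $w\sim\mathcal W_{\rm no}$. Section 5 proves the following.

**Lemma 6.** *A quantum algorithm for $\mathsf{OL}$ that makes $q$ queries has advantage*
$$O\Big(bLq^2+q\sqrt b+b\sqrt{Nq^3}\Big).$$

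## 4 Reducing from OL to distinguishing $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$

One query to $f_w$ can be simulated with two queries to $w$. From the address $a$, reversibly compute the index $u$ of its cell, taking $u=1$ if $a$ lies in no cell. This costs no queries because the conjunctions are fixed. Query $w_u$ and add $f_w(a,x)$ to the output bit. Then erase $w_u$ with a second query, and uncompute $u$.

By Lemmas 4 and 5, an $\epsilon$-tester accepts $f\sim\mathcal D_{\rm yes}$ with probability at least $2/3$ and accepts $f\sim\mathcal D_{\rm no}$ with probability at most $1/3+o(1)$. A tester with $q$ queries thus yields an algorithm for $\mathsf{OL}$ with $2q$ queries and advantage at least $1/4$. One of the three terms in Lemma 6 must then be $\Omega(1)$. As $L\ge1$, this gives
$$q=\Omega\Big(\min\big\{(bL)^{-1/2},\ (Nb^2)^{-1/3}\big\}\Big).$$
Substituting $N=\Theta(n)$, $b=\Theta(\epsilon/n)$ and $L=O(\log n)$ proves Theorem 1.

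## 5 A lower bound on the quantum query complexity of OL

Let $\Pi_u$ project onto the value $u$ of the index register. The query operator has the form
$$\mathcal O(z)=\sum_{u\in[M]}V(w_u(z))\,\Pi_u,$$
where the unitaries $V(\cdot)$ act on the answer register and so commute with every $\Pi_u$. It is its own inverse.

Suppose that the algorithm prepares the state $A(z)|0\rangle$ with $q$ queries and accepts according to a projector $P$. Then $2\Pr[\text{accept}]-1=\langle0|A^\dagger(2P-I)A|0\rangle$, and $2P-I$ is unitary. So, with $T=2q$, there are a unit vector $\psi_0$ and unitaries $U_0,\dots,U_{T-1}$, none depending on $z$, such that
$$\psi_{t+1}(z)=U_t\,\mathcal O(z)\,\psi_t(z)\qquad\text{and}\qquad 2\Pr[\text{accept }w(z)]-1=\langle\psi_0,\psi_T(z)\rangle .$$

For $\theta\in[0,1]$ let $\nu_\theta=(1-\theta)\nu_{\rm yes}+\theta\nu_{\rm no}$. Let $F(\theta)$ be the expectation of $\langle\psi_0,\psi_T(z)\rangle$ when the rates of all directions are drawn independently from $\nu_\theta$. Then $F$ is a polynomial, and the advantage is $|F(1)-F(0)|/2$.

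The central quantity measures the effect of a single rare label. Fix $\theta$, a time $t\le T$ and a label $\ell$ of direction $i$. Draw the rates of the other directions from $\nu_\theta$, and draw their columns of $z$ accordingly. Set the column of the label opposite to $\ell$ to zero. Let $\Psi_\ell(y)$ be the resulting value of $\psi_t$ when column $\ell$ equals $y\in\{0,1\}^M$, and define
$$W_\ell=\mathbb E\,\|\Psi_\ell(y)-\Psi_\ell(0)\|^2,$$
where the bits of $y$ are independent with rate $b$. We suppress the dependence on $\theta$ and $t$.

**Lemma 7.** *For every $\theta\in[0,1]$ and $t\le T$,*
$$\sum_{\ell\in\Lambda}W_\ell=O(\Phi),\qquad\text{where}\quad\Phi=bL^2T^2+1+NbT.$$

We first deduce Lemma 6 from Lemma 7. The proof of Lemma 7 occupies Sections 5.2 and 5.3.

### 5.1 From two opposite labels to one

*Proof of Lemma 6.* Fix $\theta\in(0,1]$ and a direction $i$. Let $\mathbb E^{(i)}$ denote expectation over $z$ when direction $i$ has rates $(b,b)$ and the other directions have rates drawn from $\nu_\theta$.

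Consider four versions of $z$, marked by the superscripts $11$, $10$, $01$ and $00$. The first digit says whether column $(i,+)$ is kept or replaced by zeros, and the second says the same for column $(i,-)$. These versions have the distributions that correspond to the rates $(b,b)$, $(b,0)$, $(0,b)$ and $(0,0)$. Put
$$\xi_{i,t}=\psi_t^{11}-\psi_t^{10}-\psi_t^{01}+\psi_t^{00}.$$
The distributions $\nu_{\rm yes}$ and $\nu_{\rm no}$ differ only in cases 5 and 6, so the product rule gives
$$F'(\theta)=\frac16\sum_{i\in[N]}\mathbb E^{(i)}\langle\psi_0,\xi_{i,T}\rangle .$$

We have $\xi_{i,0}=0$. Expanding the definitions gives $\xi_{i,t+1}=U_t(\mathcal O^{11}\xi_{i,t}+r_{i,t})$, where
$$\begin{aligned}r_{i,t}={}&(\mathcal O^{11}-\mathcal O^{10})(\psi_t^{10}-\psi_t^{00})+(\mathcal O^{11}-\mathcal O^{01})(\psi_t^{01}-\psi_t^{00})\\&+(\mathcal O^{11}-\mathcal O^{10}-\mathcal O^{01}+\mathcal O^{00})\,\psi_t^{00}.\end{aligned}\tag{4}$$
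Define the unit vector $\phi_t(z)=\big(U_{T-1}\mathcal O(z)\cdots U_{t+1}\mathcal O(z)\,U_t\big)^\dagger\psi_0$. It is the same function of $z$ for all $i$. Unrolling the recursion,
$$F'(\theta)=\frac16\sum_{t=0}^{T-1}\sum_{i\in[N]}\mathbb E^{(i)}\langle\phi_t,r_{i,t}\rangle.\tag{5}$$

*The vectors $r_{i,t}$ are short.* The operator $\mathcal O^{11}-\mathcal O^{10}$ is block diagonal in $u$. Its blocks have norm at most $2$, and block $u$ vanishes unless $z_{u,(i,-)}=1$. This event has probability $b$ and is independent of $\psi_t^{10}-\psi_t^{00}$. So the first term of (4) has mean square norm at most $4bW_{(i,+)}$. Likewise the second has mean square norm at most $4bW_{(i,-)}$.

In the third term the blocks have norm at most $4$, and block $u$ vanishes unless $z_{u,(i,+)}=z_{u,(i,-)}=1$. This event is independent of $\psi_t^{00}$, so the mean square norm is at most $16b^2$. By Lemma 7 and $Nb\le1$,
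$$\sum_i\mathbb E^{(i)}\|r_{i,t}\|^2\le12b\sum_\ell W_\ell+48Nb^2=O(b\Phi).\tag{6}$$

*They meet only a small part of $\phi_t$.* Let $Q_i(z)$ be the sum of $\Pi_u$ over the rows $u$ that have a $1$ in a column of direction $i$ and at most three $1$s in total. Any other row is either identical in the four versions, or has at least two $1$s outside direction $i$ and gives the entry $\bot$ in all four. For such a row $u$, the four query operators agree on block $u$, and so $\Pi_ur_{i,t}=0$. Therefore $r_{i,t}=Q_ir_{i,t}$.

A row contributes to at most three of the projectors $Q_i$, so $\sum_i\|Q_i\phi_t\|^2\le3$ for every $z$. Average this with all rates drawn from $\nu_\theta$. Direction $i$ has rates $(b,b)$ with probability $\theta/6$, which gives
$$\sum_i\mathbb E^{(i)}\|Q_i\phi_t\|^2\le\frac{18}{\theta}.\tag{7}$$

Now $\langle\phi_t,r_{i,t}\rangle=\langle Q_i\phi_t,r_{i,t}\rangle$. Applying Cauchy–Schwarz to (5) and using (6) and (7), we get $|F'(\theta)|=O(T\sqrt{b\Phi/\theta})$. Since $\int_0^1\theta^{-1/2}d\theta=2$, the advantage is
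$$O\big(T\sqrt{b\Phi}\big)=O\Big(bLT^2+T\sqrt b+b\sqrt{NT^3}\Big).$$
Recalling that $T=2q$ completes the proof. ∎

### 5.2 Two bounds for fixed rates

In this subsection the rates are arbitrary fixed numbers with $\sum_\ell\beta_\ell\le1/2$, and expectations are over $z$. Write $D_{u,\ell}$ for the discrete derivative in the bit $z_{u,\ell}$, and let $\nabla_\ell=\sum_uD_{u,\ell}$. Write $z^{(u,\ell)}$ for $z$ with that bit flipped.

Let $J_{u,\ell}(z)$ be the indicator that row $u$ has at most one $1$ outside column $\ell$. It does not depend on $z_{u,\ell}$. If $J_{u,\ell}(z)=0$, then flipping $z_{u,\ell}$ leaves the table unchanged.

**Claim 8.** *For every row $u$ and every function $h\ge0$,*
$$\sum_\ell\beta_\ell\,\mathbb E\big[J_{u,\ell}(z)\,h(z^{(u,\ell)})\big]\le3\,\mathbb E\,h(z).$$

*Proof.* The left side equals $\sum_zh(z)\sum_\ell J_{u,\ell}(z)\,\beta_\ell\Pr[z^{(u,\ell)}]$. Fix $z$. If $z_{u,\ell}=1$ then $\beta_\ell\Pr[z^{(u,\ell)}]=(1-\beta_\ell)\Pr[z]$, and at most two such labels have $J_{u,\ell}(z)=1$. If $z_{u,\ell}=0$ then $\Pr[z^{(u,\ell)}]\le\Pr[z]$, because $\beta_\ell\le1/2$. These labels contribute at most $\Pr[z]/2$ in total. ∎

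The next claim is the derivative bound from Section 1.2.

**Claim 9.** *For every $t\le T$, we have $\sum_\ell\beta_\ell\,\mathbb E\|\nabla_\ell\psi_t\|^2\le12t^2$.*

*Proof.* Write $\psi=\psi_t$ and $e_\ell=\nabla_\ell(\mathcal O\psi)-\mathcal O\,\nabla_\ell\psi$. We compute $\Pi_ue_\ell$. We have $\Pi_u\mathcal O\psi=V(w_u)\Pi_u\psi$, and $D_{v,\ell}$ commutes with multiplication by $V(w_u)$ whenever $v\ne u$. So only $D_{u,\ell}$ contributes.

Let $V_0$ and $V_1$ be the values of $V(w_u)$ when $z_{u,\ell}$ is set to $0$ and to $1$. Checking the two possible values of $z_{u,\ell}$ gives
$$\Pi_ue_\ell(z)=(V_1-V_0)\,\Pi_u\psi(z^{(u,\ell)}).$$
Since $\|V_1-V_0\|\le2J_{u,\ell}(z)$, Claim 8 with $h=\|\Pi_u\psi\|^2$ yields
$$\sum_\ell\beta_\ell\,\mathbb E\|e_\ell\|^2\le12\sum_u\mathbb E\|\Pi_u\psi\|^2=12 .$$
Finally, $\nabla_\ell\psi_{t+1}=U_t(\mathcal O\,\nabla_\ell\psi_t+e_\ell)$, and both $U_t$ and $\mathcal O(z)$ are unitary. By the triangle inequality, $\big(\sum_\ell\beta_\ell\,\mathbb E\|\nabla_\ell\psi_t\|^2\big)^{1/2}$ grows by at most $\sqrt{12}$ in each step. It is zero for $t=0$. ∎

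Let $\operatorname{Var}^{\ell}\psi_t$ be the variance of $\psi_t$ over column $\ell$, averaged over the other columns.

**Claim 10.** *For every $t\le T$, we have $\sum_\ell\operatorname{Var}^\ell\psi_t\le7\min\{t,N\}$.*

*Proof.* Each of the $2N$ terms is at most $1$, so it suffices to prove the bound $7t$. Let $\chi_u$ be $\psi_t$ minus its average over row $u$. Since $\psi_t$ depends on $z$ only through the table,
$$\|D_{u,\ell}\psi_t(z)\|^2=J_{u,\ell}(z)\,\|\chi_u(z)-\chi_u(z^{(u,\ell)})\|^2\le2\|\chi_u(z)\|^2+2J_{u,\ell}(z)\,\|\chi_u(z^{(u,\ell)})\|^2 .$$
The Poincaré inequality, the bound $\sum_\ell\beta_\ell\le1/2$ and Claim 8 give
$$\sum_\ell\operatorname{Var}^\ell\psi_t\le\sum_{u,\ell}\beta_\ell\,\mathbb E\|D_{u,\ell}\psi_t\|^2\le7\sum_u\mathbb E\|\chi_u\|^2 .$$

Expanding the $t$ query operators writes $\psi_t$ as a sum of functions that each depend on at most $t$ rows. So its orthogonal (Efron–Stein) decomposition $\psi_t=\sum_{R\subseteq[M]}\psi_t^{=R}$ over the independent rows involves only sets with $|R|\le t$. Hence $\sum_u\mathbb E\|\chi_u\|^2=\sum_R|R|\,\mathbb E\|\psi_t^{=R}\|^2\le t$. ∎

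### 5.3 Integrating over the decoy rates

*Proof of Lemma 7.* For each $y$, the vector $\Psi_\ell(y)$ is a function of the random columns of the other directions. We regard it as an element of the Hilbert space of such functions, with the mean square norm. The identities (1) then apply to $\Psi_\ell$. For $0<\gamma\le B$ define
$$g_\ell(\gamma)=\big(\mathbb E_\gamma\|\nabla\Psi_\ell\|^2\big)^{1/2},\qquad G_\ell=\int_{b/N}^Bg_\ell(\gamma)^2\,d\gamma,\qquad v_\ell=\operatorname{Var}_B\Psi_\ell .$$

All rate vectors considered here satisfy (2). Keeping only the term $\ell$ in Claim 9 gives
$$g_\ell(\gamma)^2\le12T^2/\gamma.\tag{8}$$

Next, average Claim 9 with all rates drawn from $\nu_\theta$. In the term for $\ell$, keep only the event that its direction falls in case 1 if $\ell$ has sign $+$, or in case 2 if it has sign $-$. This event has probability $1/6$ for every $\theta$. We obtain
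$$\sum_\ell\frac16\int_{b/N}^B\gamma\,g_\ell(\gamma)^2\,\frac{d\gamma}{L\gamma}\le12T^2,\qquad\text{that is,}\qquad\sum_\ell G_\ell\le72LT^2.\tag{9}$$
Averaging Claim 10 in the same way, with cases 3 and 4, gives
$$\sum_\ell v_\ell\le42\min\{T,N\}.\tag{10}$$

Now fix $\ell$ and let $c_S(\gamma)=\mathbb E_\gamma D_S\Psi_\ell$ for $S\subseteq[M]$. The operators $D_S$ and $\nabla$ commute, so (1) gives $c_S'(\gamma)=\mathbb E_\gamma D_S\nabla\Psi_\ell$. Parseval's identity for $\nabla\Psi_\ell$ then reads
$$\sum_S\big(\gamma(1-\gamma)\big)^{|S|}\,\|c_S'(\gamma)\|^2=g_\ell(\gamma)^2.\tag{11}$$
Since $c_\emptyset(0)=\Psi_\ell(0)$, we have
$$W_\ell=\|c_\emptyset(b)-c_\emptyset(0)\|^2+\operatorname{Var}_b\Psi_\ell .$$
We bound the two terms separately.

*The shift of the mean.* By (11), $\|c'_\emptyset(\gamma)\|\le g_\ell(\gamma)$. Use (8) on $(0,b/N]$ and Cauchy–Schwarz on $[b/N,b]$ to get
$$\|c_\emptyset(b)-c_\emptyset(0)\|\le\int_0^bg_\ell(\gamma)\,d\gamma\le T\sqrt{48b/N}+\sqrt{bG_\ell}.$$

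*The variance.* On families $c=(c_S)_{S\ne\emptyset}$, consider the norm given by
$$\|c\|_*^2=\sum_{S\ne\emptyset}\big(b(1-b)\big)^{|S|}\,\|c_S\|^2,$$
so that $\operatorname{Var}_b\Psi_\ell=\|c(b)\|_*^2$. For $b\le\gamma\le B\le 1/2$, the ratio $b(1-b)/(\gamma(1-\gamma))$ is at most $1$ and at most $2b/\gamma$. Its $|S|$-th power is therefore at most $2b/\gamma$ for every $S\neq\emptyset$. Comparing with (1) and (11),
$$\|c(B)\|_*^2\le\frac{2b}{B}\,v_\ell,\qquad\|c'(\gamma)\|_*^2\le\frac{2b}{\gamma}\,g_\ell(\gamma)^2 .$$
Integrate from $b$ to $B$ and apply Cauchy–Schwarz, using $\ln(B/b)\le L$:
$$\|c(b)\|_*\le\|c(B)\|_*+\int_b^B\|c'(\gamma)\|_*\,d\gamma\le\sqrt{2bv_\ell/B}+\sqrt{2bLG_\ell}.$$

Squaring the two bounds and using $L\ge1$ gives
$$W_\ell\le\frac{96\,bT^2}{N}+6bL\,G_\ell+\frac{4b}{B}\,v_\ell .$$
We sum over the $2N$ labels and apply (9) and (10):
$$\sum_\ell W_\ell\le624\,bL^2T^2+168\,\frac bB\min\{T,N\}.$$
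Finally, $1/B\le1/(Nb)+2N$, so $(b/B)\min\{T,N\}\le1+2NbT$. Thus $\sum_\ell W_\ell=O(\Phi)$. ∎

## A Proof of Proposition 2

The tester is a quantum version of the non-adaptive tester of [BCPRS17]. It relies on two known results.

- **Edge bound** [GGLRS00]. If $g\colon\{0,1\}^n\to\{0,1\}$ is $\epsilon$-far from monotone, then $g$ decreases along at least an $\epsilon/n$ fraction of the edges of the hypercube.
- **Amplitude amplification** [BHMT02]. Suppose that a quantum algorithm returns a certified output with probability $p$ and otherwise reports failure. For any $p_0>0$ there is an algorithm that runs it and its inverse $O(1/\sqrt{p_0})$ times, and either returns one of its certified outputs or reports failure. If $p\ge p_0$, it succeeds with probability at least $2/3$. Measurements can be deferred, so this procedure can be nested.

Let $\kappa=\lfloor\log_2n\rfloor+1$. For each of the $\kappa$ powers of two $r\le n$, define a procedure $\mathcal B_r$. It picks a uniformly random direction $i\in[n]$. It then uses amplitude amplification with $p_0=\epsilon/(r\kappa)$ twice: once to search for an edge in direction $i$ along which $f$ increases, and once for an edge in direction $i$ along which $f$ decreases. It succeeds if it finds both.

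The tester amplifies each $\mathcal B_r$ with $p_0=4r/(9n)$, and rejects if any of them succeeds. It never rejects a unate function. Its number of queries is
$$\sum_rO\Big(\sqrt{n/r}\cdot\sqrt{r\kappa/\epsilon}\Big)=O\big(\kappa^{3/2}\sqrt{n/\epsilon}\big).$$

Suppose that $f$ is $\epsilon$-far from unate. Among the edges in direction $i$, consider the fraction along which $f$ increases and the fraction along which it decreases, and let $\alpha_i$ be the smaller of the two. Negate input variables so that the smaller fraction is always the decreasing one. The resulting function is $\epsilon$-far from monotone, so the edge bound gives $\sum_i\alpha_i\ge\epsilon$.

Order the directions so that $\alpha_1\ge\dots\ge\alpha_n$. Then $\sum_i\alpha_i\le\sum_rr\alpha_r$, where $r$ ranges over the powers of two up to $n$. So some such $r$ has $\alpha_r\ge\epsilon/(r\kappa)$. For this $r$, the procedure $\mathcal B_r$ picks one of the first $r$ directions with probability $r/n$, and then finds both edges with probability at least $4/9$. The tester therefore rejects with probability at least $2/3$. ∎
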